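# A one-lemma proof that the Higson corona classifies totally bounded $C_0$ coarse spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mine and Yamashita proved that the Higson corona functor is an equivalence from totally bounded locally compact metric spaces, with their $C_0$ coarse structures, to compact metrizable spaces. We give a short, self-contained proof. A coarse map is treated as a Higson function with values in the completion of its target. One application of Cauchy's criterion then computes the functor on both objects and morphisms, and one formula lifts every continuous map of coronas.

## 1. The theorem

Throughout, $X$ and $Y$ are nonempty, totally bounded, locally compact metric spaces. All metrics are written $d$. Maps are not assumed to be continuous.

In Wright's $C_0$ coarse structure [W], a set $E\subset X^2$ is *controlled* if for every $\varepsilon>0$ there is a compact $K\subset X$ with $d<\varepsilon$ on $E\setminus K^2$. A set $B\subset X$ is *bounded* if $B^2$ is controlled.

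A map $f\colon X\to Y$ is *coarse* if preimages of bounded sets are bounded and $f\times f$ sends controlled sets to controlled sets. Two maps $f,g$ are *close* if $\{(f(x),g(x)):x\in X\}$ is controlled. Let $\mathbf{TB}$ be the category of these spaces and closeness classes of coarse maps. Let $\mathbf K$ be the category of compact metrizable spaces, including the empty space, and continuous maps.

We recall the definition of the corona functor [R, Chapter 2]. A bounded function $u\colon X\to\mathbb R$ is a *Higson function* if for every controlled $E$ and every $\varepsilon>0$ there is a bounded $B$ with $|u(x)-u(x')|<\varepsilon$ on $E\setminus B^2$. Write $B_h(X)$ for the algebra of Higson functions and $B_0(X)$ for the bounded functions vanishing at infinity. Their subalgebras of continuous functions are $C_h(X)$ and $C_0(X)$.

The *Higson compactification* $hX$ is the spectrum of $C_h(X)$, and the *corona* is $\nu X=hX\setminus X$. Restriction and inclusion give the identifications
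$$C(\nu X)\cong C_h(X)/C_0(X)\cong B_h(X)/B_0(X).$$
For a coarse map $f$, the map $\nu f\colon\nu X\to\nu Y$ is defined as the Gelfand dual of $[u]\mapsto[u\circ f]$.

> **Theorem** (Mine–Yamashita [MY, Theorem 4.5]). The Higson compactification of $X$ is its metric completion, and $\nu\colon\mathbf{TB}\to\mathbf K$ is an equivalence of categories.

The convention that objects of $\mathbf{TB}$ are nonempty is implicit in [MY]. It is necessary, because a point and the empty space have the same corona but are not coarsely equivalent.

## 2. Previous work and what is new

For continuously controlled structures induced by metrizable compactifications, Higson, Pedersen and Roe [HPR] related coarse maps to maps that are continuous at the boundary. Roe identified the Higson compactification [R, Proposition 2.48]. Grave [G] proved that two such spaces are coarsely equivalent if and only if their coronas are homeomorphic, using a model on $\nu X\times\mathbb N$. Luu [L] describes these spaces as cones.

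Cuchillo-Ibáñez, Dydak, Koyama and Morón [CDKM] proved the categorical statement for complements of $Z$-sets in the Hilbert cube. Mine and Yamashita proved the theorem as stated above.

Two later treatments work in greater generality. Moreno-Damas [MD] describes the corona functor by boundary limits and obtains equivalences of categories, using nets and families of pseudometrics. Banerjee and Meyer [BM] compare the coarse category with a category of compactified spaces, and prove a lifting theorem for second countable boundaries.

**What is new is the proof.** It has two simplifications.

1. Coarse maps and Higson functions are handled together, by a single lemma on Higson maps into a complete metric space. No intermediate category, model space or second coarse structure is needed.
2. A map of coronas is lifted by one formula, using one dense sequence in the target. The source is not cut into layers, and no finite sets are chosen scale by scale.

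The proof in [MY] depends on ten preliminary results of that paper, on Woods's characterization of the Smirnov compactification, and on several results from [R]. The table shows what replaces the main ones.

| Task | In [MY] | Here |
|---|---|---|
| Identify $hX$ | Smirnov compactification and Woods's theorem (3.1, 4.1–4.3) | The Lemma, with values in $\mathbb R$ |
| Extend coarse maps to the boundary | Nets and Tietze extension (2.2, 2.5) | The Lemma, with values in the completion of $Y$ |
| Recognize coarse maps and closeness | Comparison of coarse structures, locally finite covers, a subsequence separation lemma, Tietze extension (2.7, 3.5–3.7) | The Lemma and observations (V1), (V2) |

Several ingredients are borrowed. Testing a Higson function on two sequences with the same boundary limit is the idea behind [R, Proposition 2.48]. The word "biproper", and net criteria for the existence and equality of boundary limits, appear in [MD, §3]. Passing through a nearest boundary point is the basic idea of the lift in [MY]. Taking the first suitable term of a dense sequence is a familiar device from measurable selection.

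Beyond the definitions in §1, no result from these sources is used below.

## 3. The proof

### Vanishing at infinity

Let $Z$ be a totally bounded locally compact metric space, such as $X$ or $X^2$. Its completion $\overline Z$ is compact. Being dense and locally compact, $Z$ is open in $\overline Z$, so $\partial Z=\overline Z\setminus Z$ is compact.

Call a subset of $Z$ *small* if it lies in a compact subset of $Z$. A subset of $X^2$ is small if and only if both its projections are small. Say that a sequence in $Z$ *escapes* if it converges to a point of $\partial Z$. By compactness of $\overline Z$, a set is small if and only if it contains no escaping sequence.

A real function $\varphi$ *vanishes at infinity on* $A\subset Z$ if $\{a\in A:|\varphi(a)|\ge\varepsilon\}$ is small for every $\varepsilon>0$. Since subsequences of escaping sequences escape, we have:

**(V1)** $\varphi$ vanishes at infinity on $A$ if and only if $\varphi(a_n)\to0$ for every escaping sequence $(a_n)$ in $A$.

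Call a map $F$ between such spaces *biproper* if, for every set $A$, the image $F(A)$ is small exactly when $A$ is small. Since $F$ maps $\{a\in A:|\varphi(F(a))|\ge\varepsilon\}$ onto $\{b\in F(A):|\varphi(b)|\ge\varepsilon\}$, we have:

**(V2)** If $F$ is biproper, then $\varphi$ vanishes at infinity on $F(A)$ if and only if $\varphi\circ F$ vanishes at infinity on $A$.

In this language, $E\subset X^2$ is controlled exactly when $d$ vanishes at infinity on $E$. It follows that **the bounded subsets of $X$ are the small ones**. Indeed, if $B$ is small, then $B^2$ is small and hence controlled. If $B$ contains a sequence $b_n\to\omega\in\partial X$, then $(b_1,b_n)$ escapes and $d(b_1,b_n)\to d(b_1,\omega)>0$, so $B^2$ is not controlled.

### The lemma

Call a map $u$ from $X$ to a metric space *Higson* if $d(u(x),u(x'))$ vanishes at infinity on every controlled set. For bounded real functions this agrees with the definition in §1.

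**Lemma.** *Let $M$ be a complete metric space. A map $u\colon X\to M$ is Higson if and only if the limit*
$$\partial u(\omega)=\lim_{X\ni x\to\omega}u(x)$$
*exists for every $\omega\in\partial X$. In that case $u\cup\partial u\colon\overline X\to M$ is continuous at every point of $\partial X$.*

*Proof.* By Cauchy's criterion, one of these limits fails to exist exactly when there are $\omega\in\partial X$, $\varepsilon>0$ and sequences in $X$ with
$$x_n\to\omega,\qquad x_n'\to\omega,\qquad d(u(x_n),u(x_n'))\ge\varepsilon\quad\text{for all }n. \tag{1}$$

Suppose (1) holds. The set of pairs $(x_n,x_n')$ is controlled, because for each $\delta>0$ only finitely many of them have $d(x_n,x'_n)\ge\delta$. These pairs escape, so $u$ is not Higson.

Conversely, suppose $u$ is not Higson. Then, for some $\varepsilon>0$, some controlled set contains an escaping sequence $(x_n,x_n')$ with $d(u(x_n),u(x_n'))\ge\varepsilon$. By (V1), $d(x_n,x_n')\to0$. So both coordinates tend to the same point of $\partial X$, and (1) holds.

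Finally, suppose the limits exist. Given $\omega\in\partial X$ and $\varepsilon>0$, choose an open $U\ni\omega$ in $\overline X$ with $d(u(x),\partial u(\omega))\le\varepsilon$ on $U\cap X$. Taking limits gives the same bound for $u\cup\partial u$ on all of $U$. ∎

### Proof of the Theorem

**Step 1: coarse maps are Higson maps.** We claim that
$$f\colon X\to Y\text{ is coarse}\iff f\text{ is biproper, and Higson as a map into }\overline Y. \tag{2}$$

A coarse map is biproper, because $f(A)^2=(f\times f)(A^2)$ and $A\subset f^{-1}(f(A))$. Now let $f$ be any biproper map. Preimages of bounded sets are bounded, since $f(f^{-1}(B))\subset B$. Taking projections shows that $f\times f$ is biproper. By (V2), $(f\times f)(E)$ is therefore controlled if and only if $d(f(x),f(x'))$ vanishes at infinity on $E$. This proves (2).

By the Lemma, a coarse map $f$ has a continuous boundary map $\partial f\colon\partial X\to\overline Y$. Its values lie in $\partial Y$. Otherwise some escaping sequence $(x_n)$ would have $f(x_n)$ convergent in $Y$, so that $\{f(x_n)\}$ would be small while $\{x_n\}$ is not.

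**Step 2: $\nu=\partial$.** By the Lemma with $M=\mathbb R$, the continuous Higson functions are exactly the restrictions of continuous functions on $\overline X$. Hence $hX=\overline X$, and $\nu X=\partial X$ is compact and metrizable.

The homomorphism $B_h(X)\to C(\partial X)$, $u\mapsto\partial u$, has kernel $B_0(X)$ by (V1). On $C_h(X)=C(\overline X)$ it is restriction to $\partial X$. So it induces the identification $B_h(X)/B_0(X)\cong C(\nu X)$ of §1. For a coarse map $f$ and $u\in B_h(Y)$, taking limits gives
$$\partial(u\circ f)=\partial u\circ\partial f.$$
This says that $\nu f=\partial f$.

**Step 3: $\nu$ is well defined on closeness classes and is faithful.** Let $f,g\colon X\to Y$ be coarse. Taking projections shows that $(f,g)\colon X\to Y^2$ is biproper. By (V2) and then (V1),
$$f\text{ and }g\text{ are close}\iff d(f(x),g(x))\text{ vanishes at infinity on }X\iff\partial f=\partial g.$$

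**Step 4: $\nu$ is full.** Let $\alpha\colon\partial X\to\partial Y$ be continuous. If $\partial X=\emptyset$, then $X$ is compact, and any constant map $X\to Y$ is coarse and induces $\alpha$.

Otherwise, for each $x\in X$ choose a nearest point $p(x)\in\partial X$, and put $\rho(x)=d(x,\partial X)>0$. Fix a dense sequence $y_1,y_2,\dots$ in $Y$. It is also dense in $\overline Y$, so we may define
$$f(x)=\text{the first }y_n\text{ such that }d\bigl(y_n,\alpha(p(x))\bigr)<\rho(x).$$

If $x\to\omega\in\partial X$, then $\rho(x)\to0$. Hence $p(x)\to\omega$ and $f(x)\to\alpha(\omega)$. By the Lemma, $f$ is Higson, with $\partial f=\alpha$. Also, $f$ sends escaping sequences to escaping sequences, so $f(A)$ can be small only if $A$ is small.

If $A$ is small, then $\rho\ge\delta$ on $A$ for some $\delta>0$. By compactness, the open $\delta$-balls about $y_1,\dots,y_N$ cover $\overline Y$ for some $N$. Hence $f(A)\subset\{y_1,\dots,y_N\}$ is finite, and in particular small.

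Thus $f$ is biproper. By (2) it is coarse, and $\nu f=\alpha$.

**Step 5: $\nu$ is essentially surjective.** If $K$ is a nonempty compact metric space, then $K\times(0,1]$ with the maximum metric is an object of $\mathbf{TB}$. Its completion is $K\times[0,1]$, so its corona is $K\times\{0\}\cong K$. The empty space is the corona of a point.

The functor $\nu$ is full, faithful and essentially surjective, so it is an equivalence. ∎

## 4. Two consequences

The continuously controlled form of the theorem [MY, Corollary 4.7], which contains Grave's classification, follows at once.

**Corollary 1.** *The corona functor is an equivalence from the category of nonempty locally compact spaces, continuously controlled by metrizable compactifications, to $\mathbf K$. Here morphisms are again coarse maps modulo closeness.*

*Proof.* Let $\widetilde X$ be a metrizable compactification of $X$, and restrict a compatible metric to $X$. Then $X$ is an object of $\mathbf{TB}$ with $\overline X=\widetilde X$, and every object arises in this way. By (V1), a set $E$ is $C_0$ controlled exactly when its closure meets $\widetilde X^2\setminus X^2$ only in the diagonal. This is the definition of continuous control, so the Theorem applies. ∎

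The lifting formula also gives the discrete models of [MY, Corollary 4.13] directly, without a universal space.

**Corollary 2.** *Every object $X$ of $\mathbf{TB}$ is coarsely equivalent to a countable, closed, discrete subspace of itself.*

*Proof.* Let $f\colon X\to X$ be the lift of $\mathrm{id}_{\partial X}$ from Step 4. Its image $D$ is countable. For compact $K\subset X$, the set $D\cap K=f(f^{-1}(K))$ is finite, because $f^{-1}(K)$ is small. So $D$ is closed and discrete, and it is an object of $\mathbf{TB}$ with $\partial D\subset\partial X$. Equality holds because $f(x)\to\omega$ whenever $x\to\omega\in\partial X$. Now apply the Theorem. ∎
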